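\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frem}{\mathfrak{m}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Slopes of Drinfeld cuspforms of arbitrary level]{Density of Hecke eigenvalues and periodicity of slopes for Drinfeld cuspforms of arbitrary level}
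\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a prime $\wp$ of $\bF_q[t]$ and a weight $k\geq 3$. We prove that the eigenvalues of $T_\wp$ on Drinfeld cuspforms of weight $k$ and varying level prime to $\wp$ are dense in the ring of integers of $\bC_\wp$. In particular, every non-negative rational number is a slope in weight $k$. Hence the half-integrality of slopes, the upper bound for slopes and the Gouv\^{e}a-Mazur property, which Hattori established for the level $\Gamma_1(t)$, have no analogue that is uniform in the level. On the other hand, we prove that the periodicity of slopes in the weight holds for every level and every $\wp$.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a power of a prime $p$. Put $A=\bF_q[t]$ and $K=\bF_q(t)$, and fix a monic irreducible polynomial $\wp\in A$. We write $\bC_\infty$ and $\bC_\wp$ for the completed algebraic closures of $K_\infty$ and $K_\wp$, and normalize the valuation of $\bC_\wp$ by $v_\wp(\wp)=1$. We embed an algebraic closure $\bar{K}$ of $K$ into both fields, and denote by $\bF\subseteq\bar{K}$ the algebraic closure of $\bF_q$.

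Let $S_k(\Gamma_1(\frn))$ be the space of Drinfeld cuspforms of weight $k$ for $\Gamma_1(\frn)\subseteq \SL_2(A)$. For a monic irreducible $P\nmid\frn$, the Hecke operator at $P$ is
\begin{equation}\label{EqnT}
(T_Pf)(\tau)=\frac{1}{P}\sum_{\beta\bmod P}f\left(\frac{\tau+\beta}{P}\right)+P^{k-1}(\langle P\rangle f)(P\tau),
\end{equation}
and for $P\mid\frn$ the last term is omitted. When $\wp\mid\frn$ we write $U=T_\wp$. The $\wp$-adic valuations of its eigenvalues are the slopes, and $d(\frn,k,\alpha)$ denotes the multiplicity of the slope $\alpha$.

For $\frn=\wp=t$, the slopes are very regular. Answering a conjecture of Bandini-Valentino \cite{BV}, Hattori \cite{Hat1} proved the Gouv\^{e}a-Mazur property: for $\alpha\leq m$ and $k>\alpha+1$, the number $d(t,k,\alpha)$ depends only on $k$ modulo $p^m$. He also observed three patterns in his tables \cite[\S4]{Hat1}, which he recently proved for all levels $t^r$ \cite{Hat3,Hat4}:
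\begin{itemize}
\item every finite slope lies in $\frac{1}{2}\bZ$;
\item every finite slope is at most $k-2$;
\item the $s$-th smallest slope is eventually periodic in $k$.
\end{itemize}
These proofs rest on an explicit matrix for $U$ in level $t$. For more general levels, local constancy of slopes is known in a range which depends on the level \cite{Hat2} (see also \cite{NR}). One would like to know which of the above properties belong to Drinfeld cuspforms in general and, more basically, which numbers can be slopes at all. Our main theorem says that in each weight $k\geq3$, integrality is the only closed $\wp$-adic condition satisfied by the Hecke eigenvalues.

\begin{thm}[Theorem \ref{Main}]\label{MainIntro}
Let $k\geq 3$. The eigenvalues of $T_\wp$ on the spaces $S_k(\Gamma_1(\frn))$, with $\frn$ squarefree and prime to $\wp$, form a dense subset of $\cO_{\bC_\wp}$.
\end{thm}

\begin{cor}\label{CorIntro}
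\begin{enumerate}
\item\label{Cor1} For any $k\geq 3$ and any rational number $\alpha\geq 0$, there exists $\frn$ prime to $\wp$ with $d(\frn\wp,k,\alpha)>0$.
\item\label{Cor2} For any $m\geq 0$ and any rational number $0<\alpha<1$, there exists $\frn$ prime to $\wp$ with $d(\frn\wp,2,\alpha)\neq d(\frn\wp,2+p^m,\alpha)$.
\end{enumerate}
\end{cor}

Thus, already for $\wp=t$ and $k=3$, neither the finite slopes nor their denominators are bounded. The former has no counterpart for elliptic cuspforms, whose finite slopes never exceed $k-1$. Part (\ref{Cor2}) is a Drinfeld analogue of the counterexample of Buzzard-Calegari \cite{BC}. It excludes every form of the Gouv\^{e}a-Mazur conjecture whose modulus is independent of the level.

In contrast, the third pattern holds in general.

\begin{thm}[Theorem \ref{Period}]\label{PeriodIntro}
Let $\frn$ be any non-zero multiple of $\wp$ and $s\geq 1$. There exists $m$ such that, for all large $k$, the $s$-th smallest distinct finite slope in $S_k(\Gamma_1(\frn))$ exists, and this slope and its multiplicity depend only on $k$ modulo $p^m$.
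\end{thm}

The proof of Theorem \ref{MainIntro} has two steps. First we construct eigenforms whose $T_P$-eigenvalue is $P(w)$ for some $w\in\bar{K}$. For this we transplant Sczech's Eisenstein cocycle \cite{Scz} to characteristic $p$, summing it at a pole of $w$. The result is a modular symbol as soon as an $L$-value of the kind introduced by Pellarin \cite{Pel} vanishes. By the trace formula of Dwork and Anderson \cite{And}, this happens when $w$ is a root of an explicit determinant $\Phi_Y(t,w)$. Here $Y\in\bF[x]$ is a polynomial whose roots encode the level and the nebentypus.

The level thereby becomes a point of an affine space over $\bF$, and the second step is a dimension count on this space. Given $w_0$, it costs $O(N)$ equations on $Y$ to make $\Phi_Y(t,w_0)$ vanish to order $N$. If no $\Phi_Y$ had a root near $w_0$, these equations would force $\Phi_Y$ to vanish to order proportional to $N$ in both variables. Using an auxiliary prime, in the spirit of level raising and of \cite{Ram}, we find a point where the latter condition has codimension at least a constant times $N^2$. This is a contradiction.

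For Theorem \ref{PeriodIntro}, it suffices to bound the $s$-th slope independently of $k$, as noted in \cite[\S4]{Hat1}. Away from weight one in $\bZ_p$, we use the Jordan-H\"{o}lder filtration studied in \cite{BGP}. Near weight one, we show that the large multiplicity of the eigenvalues of newforms prevents a Fredholm series from being a polynomial.

\section{Modular symbols}

Put $\lambda=k-2$. For an $A$-algebra $C$, let $H_\lambda(C)$ be the space of homogeneous polynomials of degree $\lambda$ in $X_1,X_2$, on which $\gamma\in M_2(A)$ acts by $(\gamma X_1,\gamma X_2)=(X_1,X_2)\gamma$. Let $\St$ be the group of divisors of degree zero on the set $\bP^1(K)$.

Let $\Gamma=\Gamma_1(\frn)$ with $\deg\frn>0$. Then $\St$ is a finitely generated projective $\bZ[\Gamma]$-module \cite[II.2.9]{Ser2}. Writing $\Gamma\,\diag(1,P)\,\Gamma=\coprod\xi\Gamma$, we let $T_P$ act on $\Hom_\Gamma(\St,H_\lambda(C))$ by
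\begin{equation}\label{EqnTSymb}
(T_P\Psi)(s)=\sum_\xi\xi\Psi(\xi^{-1}s).
\end{equation}

\begin{lem}\label{LemDual}
The space $\Hom_\Gamma(\St,H_\lambda(\bC_\infty))$ is dual to $S_k(\Gamma)$, and (\ref{EqnTSymb}) is the transpose of $T_P$.
\end{lem}
\begin{proof}
Let $V$ be the contragredient of $H_\lambda(\bC_\infty)$. By \cite[Theorem 16 and p.~506]{Tei}, in the normalization of \cite[\S2]{Hat2}, the space $S_k(\Gamma)$ is isomorphic to that of $\Gamma$-equivariant $V$-valued harmonic cocycles on the Bruhat-Tits tree, and restriction to stable edges identifies the latter with $\St\otimes_{\Gamma}V$. The inverse of this identification sends $s\otimes v$ to the locally finite sum $\sum_{\gamma\in\Gamma}\gamma(c_sv)$, where $c_s$ is the combination of geodesics with boundary $s$. The operator $T_P$ carries this cocycle to $\sum_gg^{-1}(c_sv)$, where $g$ runs over $\Gamma\,\diag(1,P)\,\Gamma$. Hence $T_P(s\otimes v)=\sum_\xi\xi^{-1}s\otimes\xi^{-1}v$, and the lemma follows.
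\end{proof}

\section{Construction of eigenforms}

In this section and the next we fix $k\geq3$, so that $\lambda\geq1$. We regard elements of $K$ as rational functions, and write $a(u)$ for the value of $a$ at $t=u$.

For an $\bF$-algebra $B$, let $\psi$ be the $B$-linear operator on $B[x]$ given by $\psi(x^{qi+j})=\delta_{j,q-1}x^i$ for $0\leq j<q$. It satisfies $\psi(f(x^q)h(x))=f(x)\psi(h(x))$, and this rule extends it to rational functions. For $u\in B$ it also extends to a map $B((x-u))\to B((x-u^q))$ by
\begin{equation}\label{EqnPsi}
\psi((x-u)^{qi+j})=\delta_{j,q-1}(x-u^q)^i\quad(i\in\bZ,\ 0\leq j<q).
\end{equation}
In particular, $\psi$ preserves residues.

\begin{dfn}
We call a non-constant monic $Y\in\bF[x]$ admissible if $\deg Y+\lambda-2=(q-1)(r+1)$ for some integer $r\geq0$. For variables $z,w$, we then put
\[
g_Y=\frac{Y(x)(x-z)^\lambda}{(x-w)^2},\qquad \Lambda_Y(R)=(x-w^q)(R-\psi(g_YR)).
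\]
We denote by $\Phi_Y(z,w)$ the determinant of $\Lambda_Y$ on the polynomials in $x$ of degree at most $r$.
\end{dfn}

This makes sense, since
\[
\Lambda_Y(R)=(x-w^q)R-\psi\left(Y(x)(x-z)^\lambda(x-w)^{q-2}R\right)
\]
and, for $\deg R\leq r$, the two terms have degree at most $r+1$ and the same coefficient of $x^{r+1}$. The formula also shows that $\Phi_Y$ is a polynomial in $z$, $w$ and the coefficients of $Y$. Its leading term in $w$ is $\pm w^{q(r+1)}$, so that $\Phi_Y\neq0$.

For the rest of this section, let $w\in\bar{K}\setminus\bF$. Choose an absolute value on $\bar{K}$ with $|w|>1$ and let $\mathbf{C}$ be the completion. Then $|a(w)|=|w|^{\deg a}$ for non-zero $a\in A$.

\begin{lem}\label{LemEntire}
Let $b,n\in A$ with $n\neq0$, and let $i\geq0$, $e\geq1$. The series $\sum a(z)^i/a(w)^e$ over the non-zero $a\equiv b\bmod n$, summed by increasing degree, defines an entire function of $z\in\mathbf{C}$.
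\end{lem}
\begin{proof}
Write $a=b+n(a_0+\cdots+a_dt^d)$ with $d$ large and $a_d\neq0$ fixed, and expand the summand as a power series in $a_0,\ldots,a_{d-1}$. A monomial survives the summation over $\bF_q^d$ only if it involves all of these variables. The numerator supplies at most $i$ of them, and each $a_j$ supplied by the denominator comes with a factor $w^{j-d}$. Hence for $\rho\geq1$ the sum is $O(\rho^{id}|w|^{-(d-i)^2/2})$ on $|z|\leq\rho$.
\end{proof}

For any monic $Y=\prod_i(x-y_i)\in\bF[x]$, put $\varepsilon_Y(a)=\prod_ia(y_i)$. This is a Dirichlet character modulo the product $\frn_Y\in A$ of the distinct minimal polynomials of the $y_i$. By Lemma \ref{LemEntire}, we have entire functions
\[
L_e(Y,z)=\sum_{0\neq a\in A}\frac{\varepsilon_Y(a)a(z)^\lambda}{a(w)^e}.
\]

For a function $g(x)$ and a monic $a\in A$, write $g[a]=\prod g(u)$, the product over the roots $u$ of $a$ with multiplicities. If $Y$ is admissible, then $(-1)^{\deg Y+\lambda}=1$ in $\bF$ and thus
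\begin{equation}\label{EqnNorm}
g_Y[a]=\varepsilon_Y(a)a(z)^\lambda/a(w)^2.
\end{equation}

\begin{lem}\label{LemTrace}
If $Y$ is admissible and $\Phi_Y(t,w)=0$, then $L_2(Y,t)=0$.
\end{lem}
\begin{proof}
Let $\mathcal{A}$ be the Banach algebra of analytic functions on $|x|\leq|w|^{1/2}$. For $g\in\mathcal{A}$, the operator $R\mapsto\psi(gR)$ on $\mathcal{A}$ is completely continuous, and the trace formula reads
\begin{equation}\label{EqnTrace}
\det(1-X\psi g)=\sum_{a\text{ monic}}g[a]X^{\deg a}
\end{equation}
(cf.~\cite{And}). We recall the reason. By continuity we may assume that $g$ is a polynomial. The identity is then polynomial in its coefficients, so we may take them in $\bF$. For a lift of $g$ to the Witt vectors, the trace of $(\psi g)^j$ is
\[
-g(0)^j+\frac{1}{q^j-1}\sum_{u^{q^j-1}=1}g(u)g(u^q)\cdots g(u^{q^{j-1}}).
\]
Multiplying by $q^j-1$, exponentiating and reducing modulo $p$ yields the Euler product of the right-hand side of (\ref{EqnTrace}).

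Now take $g=g_Y$ with $z=t$. By assumption, $\psi(gR)=R$ for a non-zero polynomial $R$. Hence (\ref{EqnTrace}) vanishes at $X=1$ \cite{Ser1}. By (\ref{EqnNorm}), its value there is $-L_2(Y,t)$.
\end{proof}

\begin{prop}\label{PropEigen}
Let $Y$ be admissible with $\Phi_Y(t,w)=0$. Suppose that $Y$ has a monic divisor $Y^\flat$ with $\deg Y^\flat+\lambda\equiv1\bmod q-1$ and $L_1(Y^\flat,t)\neq0$. Then there exists a non-zero $f\in S_k(\Gamma_1(\frn_Y))$ such that
\[
T_Pf=P(w)f\quad\text{for all }P\nmid\frn_Y.
\]
\end{prop}
\begin{proof}
Put $\frn=\frn_Y$. Let $\mathcal{F}$ be the space of functions $\varphi:(A/\frn)^2\to\bF$ satisfying $\varphi(a\bfm)=\varepsilon_Y(a)\varphi(\bfm)$ for all $a\in A$. Define $\varphi_0\in\mathcal{F}$ by $\varphi_0(c,d)=\varepsilon_Y(c)$ if $d\equiv0\bmod\frn$, and $\varphi_0(c,d)=0$ otherwise. Every element of $\mathcal{F}$ is supported on unimodular vectors, so the $\SL_2(A)$-translates of $\varphi_0$ span $\mathcal{F}$.

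Write $[\ ,\ ]$ for the determinant of two column vectors. For $\alpha,\beta\in\bP^1(K)$, represented by primitive vectors of $A^2$, and $\bfm=(c,d)\in A^2$, put
\[
\omega_{\alpha\beta}(\bfm)=\frac{[\alpha,\beta]}{[\bfm,\alpha][\bfm,\beta]}(w),\qquad v(\bfm)=(c(z)X_1+d(z)X_2)^\lambda,
\]
where $\omega_{\alpha\beta}(\bfm)=0$ if the denominator vanishes. Define
\[
\Psi_\varphi(\alpha,\beta)=\sum_{\bfm\in A^2}\varphi(\bfm)\omega_{\alpha\beta}(\bfm)v(\bfm).
\]
For $|z|\leq1$ the terms tend to zero, and we may rearrange the sum freely. For $\alpha\neq\beta$, take $[\bfm,\alpha]$ and $[\bfm,\beta]$ as summation variables. Since $[\alpha,\beta]\bfm=[\bfm,\beta]\alpha-[\bfm,\alpha]\beta$, the coefficients of $[\alpha,\beta](z)^\lambda\Psi_\varphi(\alpha,\beta)$ are $\mathbf{C}[z]$-linear combinations of products of two series as in Lemma \ref{LemEntire}. Thus $\Psi_\varphi(\alpha,\beta)$ is meromorphic on $\mathbf{C}$ and regular at $z=t$. The identities below are proved for $|z|\leq1$, with matrices acting on $H_\lambda$ through their values at $z$, and then hold at $z=t$ by continuation.

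Clearly $\Psi_\varphi$ is alternating. For distinct $\alpha,\beta,\gamma$, the Pl\"{u}cker relation shows that $\omega_{\alpha\beta}+\omega_{\beta\gamma}+\omega_{\gamma\alpha}$ vanishes outside the lines $A\alpha$, $A\beta$ and $A\gamma$. The contribution of $A\alpha$ to
\[
\Psi_\varphi(\alpha,\beta)+\Psi_\varphi(\beta,\gamma)+\Psi_\varphi(\gamma,\alpha)
\]
is $L_2(Y,z)\varphi(\alpha)\omega_{\beta\gamma}(\alpha)v(\alpha)$, and similarly for the other two lines. By Lemma \ref{LemTrace}, at $z=t$ we obtain a homomorphism $\Psi_\varphi:\St\to H_\lambda(\mathbf{C})$.

For $\xi\in M_2(A)$ with $\det\xi\neq0$, we have
\begin{equation}\label{EqnEquiv}
\xi\Psi_\varphi(\xi^{-1}\alpha,\xi^{-1}\beta)=(\det\xi)(w)\sum_{\bfm\in\xi A^2}\varphi(\xi^{-1}\bfm)\omega_{\alpha\beta}(\bfm)v(\bfm).
\end{equation}
Hence $\Psi_{\varphi_0}$ is $\Gamma_1(\frn)$-equivariant. For $P\nmid\frn$, the matrices $\xi$ of (\ref{EqnTSymb}) are congruent to $\smat{1}{*}{0}{P}$ modulo $\frn$, so they fix $\varphi_0$. The lattices $\xi A^2$ are the sublattices of $A^2$ with quotient $A/P$, each occurring once. Any $\bfm$ lies in exactly $1$ or $q^{\deg P}+1$ of them, and both numbers equal $1$ in $\mathbf{C}$. Therefore $T_P\Psi_{\varphi_0}=P(w)\Psi_{\varphi_0}$.

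If $\Psi_{\varphi_0}=0$, then (\ref{EqnEquiv}) gives $\Psi_\varphi=0$ for all $\varphi\in\mathcal{F}$. However, for $\varphi(c,d)=\varepsilon_{Y^\flat}(c)\varepsilon_{Y/Y^\flat}(d)$ and the standard basis vectors $\alpha,\beta$, the coefficient of $X_1^\lambda$ in $\Psi_\varphi(\alpha,\beta)$ is
\[
-L_1(Y^\flat,t)\sum_{d\neq0}\frac{\varepsilon_{Y/Y^\flat}(d)}{d(w)}.
\]
Since $\deg(Y/Y^\flat)\equiv1\bmod q-1$, the constants $d$ contribute $-1$ to the last sum, and all other terms have absolute value less than one. Thus $\Psi_{\varphi_0}\neq0$.

The eigensystem $(P(w))_P$ therefore occurs in $\Hom_{\Gamma_1(\frn)}(\St,H_\lambda(\bar{K}))$, and Lemma \ref{LemDual} concludes the proof.
\end{proof}

\begin{lem}\label{LemExcept}
Fix a monic $Y^\flat\in\bF[x]$ with $\deg Y^\flat+\lambda\equiv1\bmod q-1$. Then $L_1(Y^\flat,t)\neq0$ for every $w\in\bar{K}\setminus\bF$ outside the union of a finite set and $\{t^{1/q^j}\mid j\geq1\}$.
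\end{lem}
\begin{proof}
We use the following theorem of Angl\`{e}s-Pellarin \cite{AP}, due to Pellarin \cite{Pel} for $s=1$. For $s\geq1$ with $s\equiv1\bmod q-1$, there are a polynomial $B_s$ over $\bF_q$, depending only on $s$, and a constant $c\in\mathbf{C}^\times$ such that
\[
\sum_{a\text{ monic}}\frac{a(z_1)\cdots a(z_s)}{a(w)}=c\,B_s(w,z_1,\ldots,z_s)\prod_{i=1}^s\prod_{j\geq1}\left(1-\frac{z_i}{w^{q^j}}\right).
\]
Specializing, we get $L_1(Y^\flat,z)=c'B(w,z)\prod_{j\geq1}(1-z/w^{q^j})^\lambda$ with $c'\neq0$ and a fixed polynomial $B$ over $\bF$. We have $B\neq0$, since $|L_1(Y^\flat,z)+1|<1$ for $|z|\leq1$. As $t$ is transcendental over $\bF$, the equation $B(w,t)=0$ has finitely many solutions.
\end{proof}

\section{Density}

Choose $y_0\in\bF$ with $\wp(y_0)\neq0$ and an admissible $Y_0=(x-y_0)^{n_0}$ with $n_0\geq q$. We write $g_0,\Lambda_0,\Phi_0$ and $r$ for the objects attached to $Y_0$.

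Let $\zeta,\eta\in\bF$. Put $O=\bF[[z-\zeta,w-\eta]]$, with maximal ideal $\frem$, where $z$ and $w$ are again variables. Fix a monic squarefree $\pi\in A$ vanishing at $\zeta$, $\eta$ and $y_0$. For a monic irreducible $P\nmid\pi$ and an integer $J\geq1$, let $\mathbb{A}$ be the affine space over $\bF$ of the polynomials
\[
Y=Y_0Y',\qquad Y'\text{ monic of degree }(q-1)J\deg P.
\]
All of them are admissible. We study $\Phi_Y$ near the point $Y_1=Y_0P(x)^{(q-1)J}$.

\begin{lem}\label{LemEuler}
Up to a unit of $O$, we have $\Phi_{Y_1}=(1-g_0[P])\Phi_0$. In particular, $P\equiv1\bmod\pi^M$ implies $\Phi_{Y_1}\in\frem^M$.
\end{lem}
\begin{proof}
Write $Y=Y_1(1+h)$. Then $h$ runs over the rational functions which vanish at infinity and whose only poles are at the roots of $P$, of order at most $(q-1)J$. Division by $P(x)^J$ identifies the domain of $\Lambda_Y$ with the direct sum of the polynomials of degree at most $r$ and the principal parts of order at most $J$ at the roots of $P$. Since $P(x)^q=P(x^q)$, the operator $\Lambda_Y$ becomes
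\begin{equation}\label{EqnConj}
R\mapsto(x-w^q)\left(R-\psi(g_0(1+h)R)\right).
\end{equation}

For $h=0$ this operator, say $\Lambda$, restricts to $\Lambda_0$ on the polynomials. On the quotient it induces $\bar{\Lambda}=(x-w^q)(1-\psi g_0)$, where $x-w^q$ is invertible because $P(\eta^q)\neq0$. By (\ref{EqnPsi}), $\psi g_0$ lowers the order of any multiple pole and sends $1/(x-u)$ to $g_0(u)/(x-u^q)$. The roots of $P$ form one cycle under $u\mapsto u^q$, so $\det(1-\psi g_0)=1-g_0[P]$ on the quotient. The last assertion follows from (\ref{EqnNorm}).
\end{proof}

\begin{prop}\label{PropRank}
There exists $c>0$ with the following property. For every large $N$, every $P\equiv1\bmod\pi^N$ and every $J$ large in terms of $N$ and $P$, the differential at $Y_1$ of the map
\[
\mathbb{A}\to O/\frem^N,\qquad Y\mapsto\Phi_Y
\]
has rank at least $cN^2$.
\end{prop}
\begin{proof}
We work over $B=O/\frem^N$, in which $g_0[P]=1$, and let $u$ run over the roots of $P$. Choose units $c_u\in B$ with $c_{u^q}=g_0(u)c_u$, one of them equal to $1$. Put
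\[
\rho=\sum_u\frac{c_u}{x-u},\qquad G_u=c_u^{-1}\prod_{i\geq0}\frac{g_0(x^{q^i})}{g_0(u^{q^i})}\in B[[x-u]]^\times.
\]
Then $G_u(x)=g_0(x)G_{u^q}(x^q)$, and hence
\begin{equation}\label{EqnAdj}
\sum_u\res_u(G_u\psi(g_0R))=\sum_u\res_u(G_uR).
\end{equation}

First we compute the differential. The operator $\bar{\Lambda}$ kills $\rho$, and by (\ref{EqnAdj}) its image is killed by the functional
\[
\ell(R)=\sum_u\res_u\left(G_uR/(x-w^q)\right).
\]
Modulo $\frem$, both $\rho$ and $\ell$ are non-zero and the kernel of $\bar{\Lambda}$ is spanned by $\rho$. Thus $\bar{\Lambda}$ is equivalent to $\diag(1,\ldots,1,0)$, and its adjugate is $R\mapsto\ell(R)\rho$ up to a unit. Since $\Lambda$ is block triangular, its adjugate is, up to a unit,
\[
R\mapsto\ell(R)\tilde{R},\qquad\tilde{R}=\Phi_0\rho-\mathrm{adj}(\Lambda_0)(\Lambda\rho).
\]
Here $\Lambda\rho$ is a polynomial, and $\tilde{R}$ does not depend on $J$. By Jacobi's formula, (\ref{EqnConj}) and (\ref{EqnAdj}), the differential is a unit of $B$ times
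\begin{equation}\label{EqnDiff}
h\mapsto\sum_u\res_u(hG_u\tilde{R}).
\end{equation}

The series $G_u\tilde{R}$ has at most a simple pole, with residue $\Phi_0$. Let $\mathcal{V}\subseteq B$ be the $\bF$-span of all Laurent coefficients of all the $G_u\tilde{R}$. Taking $h=(x-u)^{-j}$, we see that for large $J$ the image of (\ref{EqnDiff}) and $\Phi_0$ together span $\mathcal{V}$. So the rank is at least $\dim\mathcal{V}-1$.

Next we show that $\mathcal{V}$ is stable under multiplication by $g_0[a]$ for every monic $a$ prime to $\pi$. Let $\bF_0$ be a finite extension of $\bF_q$ containing $\zeta,\eta,y_0$ and the roots of $P$. All our objects have coefficients in the finite subring $B_0=\bF_0[z,w]$ of $B$. Put $\mathcal{K}=\bF_q(x)$ and let $\mathcal{K}_P$ be its completion at $P$. Then $G=(G_u)_u$ is a unit of
\[
B_0\otimes_{\bF_q}\mathcal{K}_P=\prod_uB_0((x-u))
\]
satisfying $g_0\sigma(G)=G$, where $\sigma$ is the $q$-th power map on the second factor. In an $\bF_q$-basis of $B_0$, this equation defines a finite \'{e}tale scheme over $\bF_q[x,1/\pi(x)]$. Hence $G\in B_0\otimes\mathcal{K}^{\mathrm{sep}}$.

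For $\gamma\in\mathrm{Gal}(\mathcal{K}^{\mathrm{sep}}/\mathcal{K})$, the element $\chi(\gamma)=\gamma(G)/G$ is fixed by $\sigma$ and thus lies in $B_0^\times$. If $\gamma$ is a Frobenius element at a prime $P'\nmid\pi$ of degree $d$, then reduction modulo a prime above $P'$ gives
\[
\chi(\gamma)\equiv\sigma^d(G)/G=\left(g_0\sigma(g_0)\cdots\sigma^{d-1}(g_0)\right)^{-1}\equiv g_0[P']^{-1},
\]
so that $\chi(\gamma)=g_0[P']^{-1}$. Write $G\tilde{R}=\sum_jb_j\otimes f_j$ with $f_j\in\mathcal{K}^{\mathrm{sep}}\cap\mathcal{K}_P$ linearly independent over $\bF_q$. The $f_j$ remain independent over $\bF$ in $\prod_u\bF((x-u))$, so the $b_j$ span $\mathcal{V}$. Since $\tilde{R}\in B_0\otimes\mathcal{K}$, we have
\[
\sum_j\chi(\gamma)b_j\otimes f_j=\sum_jb_j\otimes\gamma(f_j).
\]
Hence $\chi(\gamma)\mathcal{V}=\mathcal{V}$, which proves the claim.

Finally we bound $\dim\mathcal{V}$ from below. By (\ref{EqnNorm}), we have
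\[
F_j:=g_0[1+\pi^j]-1=\frac{(1+\pi(z)^j)^\lambda}{(1+\pi(w)^j)^2}-1.
\]
Write $\lambda=p^a\lambda'$ and $2=p^b\lambda''$ with $\lambda',\lambda''$ prime to $p$. Put $Z=\pi(z)^{p^a}$ and $Z'=\pi(w)^{p^b}$. Then $F_j$ is a power series in $Z,Z'$ with initial form $\lambda'Z^j-\lambda''Z'^j$. The initial forms for $j=1$ and $j=p+1$ are algebraically independent, since the latter has $p+1$ distinct linear factors. Hence any non-zero polynomial of degree at most $D$, evaluated at $F_1,F_{p+1}$, has order at most $(p+1)D$ in $Z,Z'$.

Since $\pi(z)$ and $\pi(w)$ generate $\frem$, the product of such an element with $\Phi_0$ has $\frem$-adic order at most $C(D+1)$, with $C$ independent of $N$ and $P$. If $C(D+1)<N$, the elements $\Phi_0F_1^iF_{p+1}^j\in\mathcal{V}$ with $i+j\leq D$ are therefore linearly independent. This proves the proposition.
\end{proof}

\begin{thm}\label{Main}
Let $k\geq3$. Every non-empty open subset of $\cO_{\bC_\wp}$ contains an element $w\in\bar{K}$ with the following property: there exist a squarefree $\frn$ prime to $\wp$ and a non-zero $f\in S_k(\Gamma_1(\frn))$ such that $T_Pf=P(w)f$ for all $P\nmid\frn$. In particular, Theorem \ref{MainIntro} holds.
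\end{thm}
\begin{proof}
Fix a monic divisor $Y^\flat$ of $Y_0$ with $\deg Y^\flat+\lambda\equiv1\bmod q-1$. A closed disc of radius less than one in $\bC_\wp$ contains only finitely many elements of $\bF$ and of the exceptional set of Lemma \ref{LemExcept}. Hence the given open set contains a closed disc $\mathbb{D}$ avoiding both.

Let $\zeta\in\bF$ be the reduction of $t$. After shrinking $\mathbb{D}$, we can find a finite extension $\bF((\varpi))$ of $\bF((t-\zeta))$ in $\bC_\wp$, an element $w_0\in\bF[[\varpi]]$ and an integer $l\geq1$ such that
\[
\mathbb{D}=\{w\mid v_\varpi(w-w_0)\geq l\}.
\]
Let $\eta\in\bF$ be the reduction of $w_0$ and put $e=v_\varpi(t-\zeta)$. Take $N$ so large that Proposition \ref{PropRank} applies and $M:=elN<cN^2$. By Dirichlet's theorem for $A$, there is a monic irreducible $P\equiv1\bmod\pi^M$. Take $J$ as in Proposition \ref{PropRank}.

Let $\mathcal{U}\subseteq\mathbb{A}$ be the open set where $Y$ does not vanish at any root of $\wp$. Consider its closed subsets
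\[
\mathcal{Y}=\{Y\in\mathcal{U}\mid\Phi_Y(t,w_0)\equiv0\bmod\varpi^M\},\qquad
\mathcal{Z}=\{Y\in\mathcal{U}\mid\Phi_Y\in\frem^N\}.
\]
Both contain $Y_1$ by Lemma \ref{LemEuler}. The first is defined by $M$ equations, so its codimension at $Y_1$ is at most $M$. By Proposition \ref{PropRank}, the codimension of the second at $Y_1$ is at least $cN^2>M$. Hence there exists an $\bF$-point $Y\in\mathcal{Y}\setminus\mathcal{Z}$.

We claim that $\Phi_Y(t,w)=\sum_ic_i(w-w_0)^i$ has a root in $\mathbb{D}$. If not, its Newton polygon gives
\[
v_\varpi(c_i)+li\geq v_\varpi(c_0)\geq M
\]
for all $i$. Then $v_\varpi(c_i)+i\geq eN$, that is, $\Phi_Y(t,w)$ has order at least $eN$ in $\bF[[\varpi,w-\eta]]$. The substitution $z=t$ multiplies the order of an element of $O$ by at most $e$. Thus $\Phi_Y\in\frem^N$, contrary to the choice of $Y$.

Let $w\in\mathbb{D}$ be a root. It lies in $\bar{K}\setminus\bF$ and satisfies $L_1(Y^\flat,t)\neq0$. Since $Y^\flat$ divides $Y$ and $\frn_Y$ is prime to $\wp$, Proposition \ref{PropEigen} provides $f$. The last assertion follows because $w\mapsto\wp(w)$ is a continuous surjection of $\cO_{\bC_\wp}$ onto itself.
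\end{proof}

\begin{proof}[Proof of Corollary \ref{CorIntro}]
By Theorem \ref{MainIntro}, there is a non-zero $f\in S_k(\Gamma_1(\frn))$ with $\wp\nmid\frn$, $T_\wp f=af$ and $v_\wp(a)=\alpha$. We may assume that $f$ is also an eigenvector of $\langle\wp\rangle$. In level $\frn\wp$, (\ref{EqnT}) reads $Uf=af-f'$, where $f'$ is a multiple of $f(\wp\tau)$. We have $Uf'=0$, as it is a sum of $q^{\deg\wp}$ equal terms. Moreover $Uf\neq0$, since $f'$ vanishes at the cusp $\infty$ to higher order than $f$. Hence $Uf$ is an eigenvector of $U$ with eigenvalue $a$, which proves (\ref{Cor1}).

In weight two, Lemma \ref{LemDual} shows that $U$ has a matrix with entries in $\bF_p$, so its only finite slope is zero. Thus (\ref{Cor2}) follows from (\ref{Cor1}) with $k=2+p^m$.
\end{proof}

\section{Periodicity}

Put $Q=q^{\deg\wp}$ and $\cO=\cO_{K_\wp}[\wp^{1/2}]$. We use overconvergent modular symbols, modelled on those of \cite{PS}. Let $\Sigma$ be the monoid of non-singular matrices $\gamma=\smat{a}{b}{c}{d}$ over $\cO_{K_\wp}$ with $\wp\nmid a$ and $\wp\mid c$. Let $\bar{a}\in\bF_Q\subseteq\cO$ be the reduction of $a$. For $\kappa\in\bZ_p$, let $M_\kappa$ be the ring of restricted power series over $\cO$ in $y=\wp^{1/2}x$, with the action
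\[
(\gamma f)(x)=\left(\frac{a+cx}{\bar{a}}\right)^\kappa f\left(\frac{b+dx}{a+cx}\right).
\]
If $\wp\mid d$, then the coefficient of $y^i$ in $\gamma y^j$ is divisible by $\wp^{(i+j)/2}$.

Let $\Gamma=\Gamma_1(\frn)$ with $\wp\mid\frn$. Then (\ref{EqnTSymb}) defines an operator $U$ on $\Hom_\Gamma(\St,M_\kappa)$.

\begin{lem}\label{LemLocConst}
The operator $U$ is completely continuous. For any $C$, the multiset of its slopes at most $C$ is a locally constant function of $\kappa\in\bZ_p$. For $\kappa=k-2\geq0$, its slopes less than $k-1$ are those of $S_k(\Gamma)$, with the same multiplicities.
\end{lem}
\begin{proof}
As $\St$ is projective, $\Hom_\Gamma(\St,M_\kappa)$ is a direct summand of some $M_\kappa^n$. The extension of $U$ by zero is given by a matrix, independent of $\kappa$, of integral combinations of elements of $\Sigma$ with $\wp\mid d$. Hence it is completely continuous. The coefficients of its Fredholm series are continuous in $\kappa$, and their valuations grow at least quadratically, uniformly in $\kappa$. This gives the local constancy. For $\kappa=k-2$, the polynomials of degree at most $\kappa$ form a lattice in $H_\kappa$, and $U$ is divisible by $\wp^{\kappa+1}$ on the symbols with values in the quotient. Now apply Lemma \ref{LemDual}.
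\end{proof}

\begin{lem}\label{LemJH}
Let $e,s\geq0$. For all large $k$ with $v_p(k-1)=e$, the space $S_k(\Gamma_1(\wp))$ has at least $s+1$ distinct slopes less than $p^{e+s}$.
\end{lem}
\begin{proof}
Let $L_n$ be the tensor product over $\nu$ of the $\nu$-th Frobenius twist of $H_{n_\nu}$, where the $n_\nu$ are the base $p$ digits of $n$. The Jordan-H\"{o}lder factors of $H_n(K)$ under $\mathit{GL}_2(K)$ are the $L_{n-2j}\otimes\det^j$ with $j\in\mathcal{E}(n)$ (\cite[\S10.1]{Bon}; see also \cite{BGP} and \cite[Proposition 3.4]{Hat3}). Here $\mathcal{E}(n)=\{0\}$ for $n<p$, and for $n=n_0+pn'\geq p$ with $0\leq n_0<p$ we have
\[
\mathcal{E}(n)=\begin{cases}p\,\mathcal{E}(n')&(n_0=p-1),\\
p\,\mathcal{E}(n')\sqcup(n_0+1+p\,\mathcal{E}(n'-1))&(n_0<p-1).\end{cases}
\]
Every $\mathcal{E}(n)$ contains $0$, and one of $n'+1$ and $n'$ is prime to $p$. By induction on $s$, the set $\mathcal{E}(n)$ has at least $s+1$ elements less than $p^s$ when $n$ is large and $p\nmid n+1$. By the first case of the recursion, $\mathcal{E}(k-2)$ has at least $s+1$ elements less than $p^{e+s}$.

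Put $\Gamma=\Gamma_1(\wp)$. As $\Hom_\Gamma(\St,-)$ is exact, it remains to show that slope zero occurs in $\Hom_\Gamma(\St,L_n)$ for every $n$. In (\ref{EqnTSymb}) we may take $\xi_\beta=\smat{1}{0}{\wp\beta}{\wp}$, with $\beta$ running modulo $\wp$. In the reduction modulo $\wp$ of the standard lattice of $L_n$, the highest weight vector is fixed by $\Gamma$ and by the $\xi_\beta$. So it suffices to find a non-zero element of $\Hom_\Gamma(\St,\bF_p)$ fixed by $U$. Let $\varphi$ be the characteristic function of the set of cusps $(c:d)$, with $c,d$ coprime, such that $\wp\mid d$. Since $\xi_\beta^{-1}(c:d)=(\wp c:d-\wp\beta c)$, we have $U\varphi=\varphi$. As $\varphi$ is not constant, it gives such an element.
\end{proof}

\begin{prop}\label{PropInf}
Suppose $Q\geq4$. Then $U$ has infinitely many distinct finite slopes on $\Hom_{\Gamma_1(\wp)}(\St,M_{-1})$.
\end{prop}
\begin{proof}
Put $\Gamma_0=\Gamma_0(\wp)\subseteq\SL_2(A)$. It is enough to show that the Fredholm series $F(X)$ of $U$ on the submodule $\Hom_{\Gamma_0}(\St,M_{-1})$ is not a polynomial.

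First we choose a basis. By Nagao's theorem \cite[II.1.6]{Ser2}, the $\SL_2(A)$-module $\St$ is induced from the Steinberg module $\St_q$ of $\SL_2(\bF_q)$, whose reduction modulo $p$ is projective. A finite subgroup of $\Gamma_0$ is a semidirect product of a normal $p$-group and a cyclic group of order dividing $Q-1$. By Mackey's formula, the $\Gamma_0$-module $\St\otimes\bF_Q$ is thus a finite direct sum of modules induced from characters of such cyclic groups $\Delta_\nu$. Each $\Delta_\nu$ is conjugate in the Iwahori subgroup of $\SL_2(\cO_{K_\wp})$ to a group of diagonal matrices over $\bF_Q$.

Applying these conjugations, we identify $\Hom_{\Gamma_0}(\St,M_\kappa)$ with the direct sum over $\nu$ of the closed span of $\{y^i\mid i\in I_\nu\}$. Here $I_\nu$ is a periodic set of non-negative integers independent of $\kappa$. In this basis, the matrix of $U$ is $DA_\kappa D$, where $D=\diag(\wp^{i/2})$ and $A_\kappa$ is integral.

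Let $\lambda=Q^m-1$ with $m$ large. As $\bar{a}^\lambda=1$, the basis vectors with $i\leq\lambda$ form a basis of $\Hom_{\Gamma_0}(\St,H_\lambda)$. Let $n$ be their number and $U_\lambda$ the matrix of $U$ on this space. We have
\[
((a+cx)/\bar{a})^{\lambda+1}\equiv1\bmod(\wp^{\lambda+1},(\wp x)^{\lambda+1})
\]
in $\cO[[\wp x]]$. Hence $A_{-1}\equiv A_\lambda\bmod\wp^{\lambda+1}$ on the rows with $i\leq\lambda$.

Let $\mu=\pm\wp^{\lambda/2}$. The block $i,j>\lambda$ of $1-\mu^{-1}DA_{-1}D$ is congruent to the identity modulo $\wp$. Taking its Schur complement and using $\mu^2\mid\wp^{\lambda+1}$, we obtain
\begin{equation}\label{EqnSchur}
v_\wp(F(\mu^{-1}))=v_\wp\left(\det(1-\mu^{-1}U_\lambda-DBD)\right)
\end{equation}
for some integral $n\times n$ matrix $B$, where $D$ is now truncated to $i\leq\lambda$.

The matrix $W=\smat{0}{-1}{\wp}{0}$ normalizes $\Gamma_0$ and acts on $\Hom_{\Gamma_0}(\St,H_\lambda)$, with $W^2=(-\wp)^\lambda=\mu^2$. Its blocks are combinations of matrices with $\wp\mid a,c,d$, which send $y^j$ to
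\[
(a+c\wp^{-1/2}y)^{\lambda-j}(\wp^{1/2}b+dy)^j.
\]
Hence both $\mu^{-1}W$ and $D^{-1}WD^{-1}$ are integral. Choose the sign of $\mu$ so that $1+\mu^{-1}W$ has rank at most $n/2$. For $p=2$ this is automatic, as its square is zero.

The identity and the $W^{-1}\xi_\beta$ represent $\SL_2(A)/\Gamma_0$. Thus $U_\lambda+W$ is $W$ times the trace map to level one, which is the relation underlying the notion of newform in \cite{BV}. So $U_\lambda+W=DA'D$ with $A'$ integral of rank at most $n'=\dim\Hom_{\SL_2(\bF_q)}(\St_q,H_\lambda)$. We also have
\[
n=\dim\Hom_{\SL_2(\bF_q)}\left(\St_q,H_\lambda\otimes\bZ[\bP^1(\bF_Q)]\right).
\]
The center acts trivially, and the Brauer character of $H_\lambda$ is bounded on non-central elements. Hence there is a constant $\delta>0$ such that
\[
n=\delta\lambda+O(1),\qquad n'=\frac{\delta\lambda}{Q+1}+O(1).
\]
In particular, $\delta$ is the sum of the densities of the $I_\nu$.

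The matrix in (\ref{EqnSchur}) equals
\[
(1+\mu^{-1}W)-D(\mu^{-1}A'+B)D.
\]
Expand its determinant in complementary minors of the two terms. The minors of the first term are integral, and vanish if their size exceeds $n/2$. A minor of the second term of size $l$ has valuation at least $l^2/(2\delta)-n'\lambda/2-O(\lambda)$. Since only $l\geq n/2$ contributes, we obtain
\[
v_\wp(F(\mu^{-1}))\geq\delta\lambda^2\left(\frac{1}{8}-\frac{1}{2(Q+1)}\right)-O(\lambda).
\]
For $Q\geq4$, this shows that $F(\mu^{-1})$ tends to zero as $m\to\infty$, while $\mu^{-1}$ tends to infinity. No non-zero polynomial behaves in this way.
\end{proof}

\begin{thm}\label{Period}
Let $\frn$ be a non-zero multiple of $\wp$ and $s\geq1$. There exist $C$ and $m$ such that, for all large $k$, the space $S_k(\Gamma_1(\frn))$ has at least $s$ distinct slopes at most $C$, and the multiset of its slopes at most $C$ depends only on $k$ modulo $p^m$.
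\end{thm}
\begin{proof}
For any $C$, the second assertion follows from Lemma \ref{LemLocConst} and the compactness of $\bZ_p$. For the first, we may assume $\frn=\wp$, since the inclusion $S_k(\Gamma_1(\wp))\subseteq S_k(\Gamma_1(\frn))$ commutes with $U$. If $\deg\wp=1$, it is \cite[Theorem 1.2]{Hat4} after a translation of $t$; that theorem gives $C=(pq)^{s-1}-1$ for $k\geq C+2$. Otherwise $Q\geq4$. By Proposition \ref{PropInf} and Lemma \ref{LemLocConst}, there exists $e$ such that the assertion holds for all large $k\equiv1\bmod p^e$. Lemma \ref{LemJH} covers the remaining weights.
\end{proof}

\section{Remarks}

The levels in Theorem \ref{Main} are large and not explicit, but Proposition \ref{PropEigen} also gives small examples. For $r=0$, (\ref{EqnPsi}) shows that $-\Phi_Y(z,w)$ is the derivative of $(x-z)^\lambda Y(x)$ at $x=w$. Take $q=5$, $k=3$ and $\wp=t^2-2$, and let $\zeta$ be the reduction of $t$. Define $Y$ by
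\[
(x-\zeta)Y(x)=(x+\zeta)^6+(x+\zeta)^4-1.
\]
Then $Y(\pm\zeta)\neq0$ and $\frac{dY}{dx}(-\zeta)\neq0$. The equation $\Phi_Y(t,w)=0$ reads
\[
(w+\zeta)^5-(w+\zeta)^3=(t-\zeta)\frac{dY}{dx}(w),
\]
and has a root with $v_\wp(w+\zeta)=\frac{1}{3}$. We may take $Y^\flat=1$, since the polynomial $B_1$ in the proof of Lemma \ref{LemExcept} is constant \cite{Pel}. So the slope $\frac{1}{3}$ occurs in weight three, with a tame level of degree at most ten.

The use of weight two in Corollary \ref{CorIntro} (\ref{Cor2}) is only a convenience. By Lemma \ref{LemLocConst}, the two weights can be replaced by any weights $p$-adically close enough to $2$ and $2+p^m$, and these may be arbitrarily large.

Theorem \ref{MainIntro} says nothing about a fixed level. We do not know whether the denominators of the slopes in $S_k(\Gamma_1(\frn))$ are bounded when $\frn$ is fixed and $k$ varies. Corollary \ref{CorIntro} shows that such a bound would have to depend on $\frn$.

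\end{document}
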